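\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\hat{\mathbb C}}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\Curv}{\operatorname{Curv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sk}{\operatorname{sk}_\Gamma}
\newcommand{\BMS}{|m^{\operatorname{BMS}}|}
\newcommand{\e}{\epsilon}

\title[Effective equidistribution of circles]{A short proof of effective equidistribution for circle packings of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\PP$ be a locally finite circle packing made of finitely many orbits of a geometrically finite Kleinian group, which is either convex cocompact or of critical exponent greater than $1$. Pan proved that the small circles of $\PP$ equidistribute with a power saving error. We give a short proof of this theorem. Its only dynamical input is exponential mixing of the geodesic flow for functions supported in a fixed compact set, and its main step is an exact formula for one correlation as a sum over the circles. The region of counting need not be connected, and the error is uniform in the region. This uniformity also yields Pan's count of circles in an ideal triangle.
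\end{abstract}

\maketitle

\section{Introduction}

By a circle packing we mean a countable set $\PP$ of circles and lines in $\C$, which are allowed to cross. For a bounded set $E\subset\C$, put
\[
N_T(\PP,E):=\#\{C\in\PP: C\cap E\neq\emptyset,\ \Curv(C)<T\},
\]
where $\Curv$ is the Euclidean curvature. The packing is locally finite if all these numbers are finite.

Throughout, $\Gamma<\operatorname{PSL}_2(\C)$ is a torsion-free, non-elementary, geometrically finite Kleinian group, with limit set $\Lambda$ and critical exponent $\delta$. Oh and Shah \cite{OS1} showed that the small circles of a $\Gamma$-invariant packing are distributed according to an explicit measure $\omega_\Gamma$ on $\C$. Pan \cite[Theorem 1.1]{Pan} obtained an error term for connected sets $E$ that are regular, in the sense that thin neighborhoods of $\partial E$ have small measure (Definition \ref{regular}). We reprove her theorem, without the connectedness assumption.

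\begin{thm}\label{main}
Suppose that $\Gamma$ is convex cocompact or that $\delta>1$. Let $\PP$ be a locally finite circle packing which is a union of finitely many $\Gamma$-orbits. For every bounded regular set $E\subset\C$ there is $\eta>0$ such that, for $T\ge1$,
\[
N_T(\PP,E)=c\,\omega_\Gamma(E)\,T^{\delta}+O(T^{\delta-\eta}),
\qquad c=\frac{\sk(\PP)}{\delta\,\BMS}.
\]
The constant $c$ is finite, and it is positive if $\PP$ has more than one circle.
\end{thm}

The quantities in $c$ are defined in Section 2. The exponent $\eta$ and the implied constant depend on $E$ only through its regularity constants and a disk containing it.

Effective counts for Apollonian packings are due to Lee--Oh \cite{LO} and Vinogradov \cite{Vin}. For packings by disjoint disks whose residual set is $\Lambda$, spectral methods give strong explicit exponents; see Kontorovich--Lutsko \cite{KL} and Edwards \cite{Ed}. We make no attempt to optimize $\eta$.

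\subsection*{Circles in an ideal triangle}
Let $\PP(\TT)$ be the packing of an ideal triangle $\TT\subset\HH^2$ obtained by repeatedly inscribing circles, and let $\alpha$ be the residual dimension of an Apollonian packing. The second theorem of \cite{Pan} has a separate dynamical proof there. In Section 4 we deduce it from Theorem \ref{main}.

\begin{thm}\label{triangle}
There are $c',\eta'>0$ such that, as $t\to0$, the number of circles of $\PP(\TT)$ enclosing hyperbolic area greater than $t$ is $c't^{-\alpha/2}+O(t^{-\alpha/2+\eta'})$.
\end{thm}

\subsection*{On the proof of Theorem \ref{main}}
The proof in \cite{Pan} follows \cite{OS1}. It passes to an orbit count in the homogeneous space of circles, approximates the counting regions using several decompositions of $\operatorname{PSL}_2(\C)$, and compares $\omega_\Gamma$ with the Burger--Roblin measure. It then applies the effective equidistribution of translates of a possibly non-compact geodesic surface \cite[Theorem 1.7]{MO}, a result that builds on exponential mixing. We use none of these steps and start from mixing itself.

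We write down two functions $\phi,\psi$ on $T^1(\HH^3)$, one attached to $E$ and one to a circle of $\PP$. A change of variables expresses their correlation exactly as a sum over $\PP$, in which each circle appears through probability measures concentrated near it (Proposition \ref{exact}). Cusps enter through a single estimate, which comes down to $\sum_{n>N}n^{-\delta}\ll N^{1-\delta}$ (Lemma \ref{ford}). Although $\psi$ is not compactly supported, it is a sum of pieces of geometrically decreasing mass, each of which the flow carries into the same compact set (Proposition \ref{asymp}).

Counting by mixing goes back to Margulis \cite{Mar}, and in infinite volume we follow Roblin \cite{Rob} in working with the Bowen--Margulis--Sullivan measure directly. The closest method is that of Parkkonen and Paulin \cite{PP1,PP2} for common perpendiculars, here those from a horoball to the planes spanned by $\PP$. From them we take the idea of normalizing test functions along horospheres, so that their integrals are skinning measures. The error term in \cite{PP2} assumes a compact manifold or a smooth Bowen--Margulis measure, and so does not give Theorem \ref{main}. The decay of skinning measures in cusps was studied in \cite{OS2,PP1,MO}. Lemma \ref{ford} is a version of that decay, which we prove directly.

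\section{Preliminaries}

\subsection{Notation}
We use the upper half space model of $\HH^3$, with base point $j=(0,1)$ and boundary $\Sph$. Write $\beta$ for the Busemann function and $\hat C$ for the geodesic plane bounded by a circle $C$. If $\hat C$ contains $z+tj$, then $\Curv(C)\le 1/t$ and $\dist(z,C)\le t$. Hence, for a locally finite packing, only finitely many of the planes $\hat C$ meet a given compact subset of $\HH^3$.

Put $\lambda(z)=1+|z|^2$. For a circle $C$ with center $z_C$ and radius $r_C$, set
\[
[x,y]:=\frac{|x-y|}{\sqrt{\lambda(x)\lambda(y)}},\qquad
k_C(x):=\frac{\bigl||x-z_C|^2-r_C^2\bigr|}{r_C\,\lambda(x)},
\]
and for a line set $k_C(x):=2\dist(x,C)/\lambda(x)$. These extend continuously to $\Sph$. The first is the chordal metric, of diameter $1$. The function $k_C$ is Lipschitz for this metric and vanishes exactly on $C$. It is the curvature of $C$ as seen from $x$; in particular $k_C(\infty)=\Curv(C)$.

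Let $|g'(x)|=e^{\beta_x(j,g^{-1}j)}$ be the derivative of $g\in\operatorname{PSL}_2(\C)$ in the chordal metric. Then
\begin{equation}\label{rules}
[gx,gy]^2=|g'(x)|\,|g'(y)|\,[x,y]^2,\qquad k_{gC}(gx)=|g'(x)|\,k_C(x).
\end{equation}
Indeed, represent $x,y$ by unit vectors $X,Y\in\C^2$, and $C$ by a Hermitian form $Q$ of determinant $-1$. Then $[x,y]=|\det(X,Y)|$, $k_C(x)=|Q(X)|$ and $|g'(x)|=\|gX\|^{-2}$.

Rotations of the sphere have $|g'|=1$. Rotating $y$ to $0$ shows that the chordal distance from $y$ to $C$ is at most $k_C(y)$. Rotating $x$ to $\infty$ shows that the chordal diameter of $C$ is at most $2/k_C(x)$. Thus
\begin{equation}\label{near}
[y,z]\le k_C(y)+2/k_C(x)\qquad(x\notin C,\ y\in\Sph,\ z\in C).
\end{equation}

We use geometric finiteness in the following form \cite{Bow}. Every $\xi\in\Lambda$ is either \emph{conical}, meaning that a sequence in $\Gamma j$ tends to $\xi$ within bounded distance of the ray $[j,\xi)$, or \emph{bounded parabolic}, meaning that its stabilizer $\Gamma_\xi$ is parabolic and acts cocompactly on $\Lambda-\{\xi\}$. If $\Gamma$ is convex cocompact, every limit point is conical.

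\subsection{Measures}
Let $\nu$ be the Patterson--Sullivan measure at $j$. It is finite, has support $\Lambda$, and satisfies $\nu(\gamma F)=\int_F|\gamma'|^\delta\,d\nu$ for $\gamma\in\Gamma$. The measure of Oh and Shah is $d\omega_\Gamma:=\lambda^\delta\,d\nu$ on $\C$.

\begin{defn}\label{regular}
A bounded Borel set $E\subset\C$ is \emph{regular}, with constants $L>0$ and $0<p\le 1$, if for all $0<\e\le1$ the Euclidean $\e$-neighborhood of $\partial E$ has $\omega_\Gamma$-measure at most $L\e^p$.
\end{defn}

In \cite{Pan} the bound is imposed on $\bigcup_u uE-\bigcap_u uE$, where $u$ runs over the $\e$-ball about the identity of $\operatorname{PSL}_2(\C)$. That ball contains all translations of length up to a fixed multiple of $\e$, so sets regular in that sense are regular in ours.

By \eqref{rules}, the measure $d\sigma_C:=k_C^{-\delta}\,d\nu$ on $\Sph-C$ is invariant under the stabilizer $\Gamma_C$ of $C$ in $\Gamma$. The \emph{skinning size} $\sk(\PP)$ is the sum, over representatives $C$ of the orbits in $\PP$, of the mass of the induced measure on $\Gamma_C\backslash(\Sph-C)$. The term of $C$ is positive unless $\Lambda\subset C$. As $\Lambda$ is infinite, at most one circle contains it. This proves the positivity statement in Theorem \ref{main}.

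Write $v\in T^1(\HH^3)$ as $(x,y,s)$, where $x,y$ are its backward and forward endpoints and $s=\beta_x(q,j)$, with $q$ the base point of $v$. The geodesic flow $\mathcal G_t$ adds $t$ to $s$, and
\[
g(x,y,s)=(gx,\,gy,\,s+\log|g'(x)|).
\]
The measure
\[
dm:=[x,y]^{-2\delta}\,d\nu(x)\,d\nu(y)\,ds
\]
is invariant under $\Gamma$ and $\mathcal G_t$. It induces the Bowen--Margulis--Sullivan measure on $\Gamma\backslash T^1(\HH^3)$, whose total mass $\BMS$ is finite \cite{Sul}.

\subsection{Exponential mixing}
For functions $\phi,\psi$ on $T^1(\HH^3)$, the correlation at time $t$ of $\sum_\gamma\phi\circ\gamma$ and $\sum_\gamma\psi\circ\gamma$ on the quotient is
\[
\langle\phi,\psi\rangle_t:=\sum_{\gamma\in\Gamma}\int\phi(v)\,\psi(\gamma^{-1}\mathcal G_tv)\,dm(v).
\]
If $\phi$ is supported in a compact set $\Omega$, then $\sum_\gamma|\phi\circ\gamma|\ll_\Omega\|\phi\|_\infty$. By invariance of $m$, for every integrable $\psi$ and every $t$,
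\begin{equation}\label{trivial}
|\langle\phi,\psi\rangle_t|\ll_\Omega\|\phi\|_\infty\,m(|\psi|).
\end{equation}
Let $\|\cdot\|$ denote the sum of the sup norm and the Lipschitz constant.

\begin{thm}[Stoyanov; Mohammadi--Oh]\label{mixing}
Suppose that $\Gamma$ is convex cocompact or that $\delta>1$. There is $\eta_0>0$ such that, for Lipschitz functions $\phi,\psi$ supported in a compact set $\Omega\subset T^1(\HH^3)$ and $t\ge0$,
\[
\langle\phi,\psi\rangle_t=\frac{m(\phi)\,m(\psi)}{\BMS}+O_\Omega\bigl(\|\phi\|\,\|\psi\|\,e^{-\eta_0t}\bigr).
\]
\end{thm}

This is \cite[Corollary 1.5]{St} in the convex cocompact case and \cite[Theorem 1.6]{MO} for $\delta>1$. The latter is stated with Sobolev norms of some order $l$. Mollifying at scale $\rho$ changes $\phi$ by $O(\rho\|\phi\|)$ and gives it Sobolev norm $O(\rho^{-l}\|\phi\|)$, so the Lipschitz form follows by taking $\rho$ to be a small power of $e^{-t}$.

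\section{Effective counting for an invariant packing}

It suffices to prove the formula of Theorem \ref{main} for one orbit $\PP=\Gamma C_0$. Write $H=\Gamma_{C_0}$, $k=k_{C_0}$ and $\sigma=\sigma_{C_0}$. Fix a closed disk $B\subset\C$ containing the $1$-neighborhood of $E$. Until the regularity of $E$ is used at the very end, all constants depend only on $\Gamma$, $C_0$ and $B$.

\subsection{A partition of unity for the stabilizer}
Multiplying the chordal length element by $2/k$ gives the hyperbolic metric on the two disks that form $\Sph-C_0$. The group $H$ acts on their union isometrically and properly discontinuously. Hence $k^*(x):=\max_{h\in H}k(hx)$ is attained for $x\notin C_0$, and every $H$-orbit in $\Lambda-C_0$ meets
\[
D:=\{x\in\Lambda-C_0: k(x)=k^*(x)\}
=\{x\in\Lambda-C_0: |h'(x)|\le1\text{ for all }h\in H\}.
\]

\begin{lem}\label{ford}
There is $\kappa>0$ such that $\sigma(D\cap\{k<\tau\})\ll\tau^\kappa$ for small $\tau>0$.
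\end{lem}

\begin{proof}
The set $\Lambda\cap C_0$ is compact, and outside any neighborhood of it $k$ is bounded below on $\Lambda$. So it is enough to prove the bound in some neighborhood of each $\xi\in\Lambda\cap C_0$.

Suppose that $\xi$ is conical, with $\gamma_nj\to\xi$ along the ray $[j,\xi)$. This ray stays within bounded distance of $\hat C_0$, so the planes $\gamma_n^{-1}\hat C_0$ all meet a fixed ball. By local finiteness we may pass to a subsequence along which they coincide. Then $h_n:=\gamma_1\gamma_n^{-1}$ lies in $H$, and $|h_n'(\xi)|\asymp e^{\beta_\xi(j,\gamma_nj)}\to\infty$. Hence $D$ misses a neighborhood of $\xi$.

Suppose that $\xi$ is bounded parabolic, so that $\delta>1$ by hypothesis. Rotate the sphere to make $\xi=\infty$. Then $C_0$ is a line, and $\Gamma_\infty$ is a group of translations. It preserves $\omega_\Gamma$ and is cocompact on $\Lambda-\{\infty\}$, so the $\omega_\Gamma$-measures of unit disks are uniformly bounded.

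We claim that $D$ lies in a strip transverse to $C_0$. If $H$ contains a translation $z\mapsto z+u$ with $u\ne0$, then $u$ is parallel to $C_0$, and every $x\in D$ satisfies $|x|\le|x\pm u|$. This defines a strip perpendicular to $C_0$. Otherwise, distinct elements of $\Gamma_\infty$ move $C_0$ to distinct parallel lines, which do not accumulate by local finiteness. Then $\Gamma_\infty$ is generated by one translation transverse to $C_0$, and all of $\Lambda-\{\infty\}$ lies in a strip in that direction.

Far out in such a strip, $\dist(x,C_0)\asymp|x|$. Therefore $k(x)\asymp|x|^{-1}$ and $d\sigma\asymp|x|^{-\delta}d\omega_\Gamma$ there. Near $\infty$, the set $D\cap\{k<\tau\}$ thus has $\sigma$-measure $\ll\sum_{n\gg1/\tau}n^{-\delta}\ll\tau^{\delta-1}$.
\end{proof}

\begin{lem}\label{partition}
There are $A>0$ and a function $w:\Sph-C_0\to[0,1]$ such that
\begin{enumerate}
\item $\sum_{h\in H}w\circ h=1$;
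\item near each $x$, the chordal Lipschitz constant of $w$ is $O(k(x)^{-A})$;
\item $\int_{\{k<\tau\}}w\,d\sigma\ll\tau^\kappa$ for small $\tau>0$.
\end{enumerate}
In particular $\sk(\PP)=\int w\,d\sigma$ is finite.
\end{lem}

\begin{proof}
Put $u=\max\{0,1+\log(k/k^*)\}$. Since $u$ takes the value $1$ on each $H$-orbit, we have $\sum_hu\circ h\ge1$. Then $w:=u/\sum_hu\circ h$ satisfies (1).

As $k$ is Lipschitz for the chordal metric, $\log k$ is Lipschitz for the hyperbolic metric. So are $\log k^*$ and all the $u\circ h$, with a common constant. Only those $h$ with $k(hx)\ge k(x)/3$ contribute to the sum near $x$. For these, both $x$ and $hx$ lie within hyperbolic distance $O(1+|\log k(x)|)$ of the centers of the two disks. Orbits of a discrete group grow at most exponentially, so the number of such $h$ is bounded by a constant times a power of $1/k(x)$. Returning to the chordal metric costs one more factor $1/k(x)$. This proves (2).

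Where $w\ne0$ we have $k^*<3k$. The set $\{k^*<3\tau\}$ is covered, up to a $\sigma$-null set, by the $H$-translates of $D_\tau:=D\cap\{k<3\tau\}$. Hence
\[
\int_{\{k<\tau\}}w\,d\sigma\le\sum_{h\in H}\int_{hD_\tau}w\,d\sigma=\sigma(D_\tau)\ll\tau^\kappa.\qedhere
\]
\end{proof}

\subsection{Reformulation as a correlation}
Fix $a>0$ smaller than half the chordal diameter of $\Lambda$, and set
\[
\theta(x,y):=\frac{\max\{0,[x,y]-a\}}{\int\max\{0,[x,z]-a\}\,d\nu(z)}.
\]
The denominator is Lipschitz and positive on $\Sph$. So $\theta$ is Lipschitz, vanishes when $[x,y]\le a$, and satisfies $\int\theta(x,y)\,d\nu(y)=1$ for every $x$.

Let $\Delta(s)=\max\{0,1-|s|\}$. For $0<\e<1/10$, put $b(s)=\e^{-1}\Delta(s/\e)$, and let $f:\C\to[0,1]$ be an $\e^{-1}$-Lipschitz function supported in $B$. Our test functions are
\begin{align*}
\phi(x,y,s)&:=f(y)\,\lambda(y)^\delta\,[x,y]^{2\delta}\,\theta(y,x)\;b\bigl(s-\log(\lambda(y)[x,y]^2)\bigr),\\
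\psi(x,y,s)&:=w(x)\,k(x)^{-\delta}\,[x,y]^{2\delta}\,\theta(x,y)\;b\bigl(s-\log k(x)\bigr),
\end{align*}
with $\phi=0$ for $y=\infty$ and $\psi=0$ for $x\in C_0$. Since $b$ and $\theta$ have integral one,
\[
m(\phi)=\omega_\Gamma(f),\qquad m(\psi)=\int w\,d\sigma=\sk(\PP).
\]
We compute $\langle\phi,\psi\rangle_t$ in two ways.

\begin{prop}\label{exact}
For $C\in\PP$ and $x\notin C$ there are probability measures $\pi_{C,x}$ on $\Sph$ such that
\[
\langle\phi,\psi\rangle_t=\sum_{C\in\PP}\int_{x\notin C}\int f(y)\,\theta(y,x)\,e^{-\delta\ell}\,(b*b)(t-\ell)\,d\pi_{C,x}(y)\,d\nu(x),
\]
where $\ell=\ell_C(x,y):=\log\dfrac{k_C(x)}{\lambda(y)[x,y]^2}$. Moreover,
\begin{equation}\label{support}
[y,z]\ll1/k_C(x)\qquad\text{for all }y\in\operatorname{supp}\pi_{C,x}\text{ and }z\in C.
\end{equation}
\end{prop}

\begin{proof}
Fix $\gamma\in\Gamma$, and write $C=\gamma C_0$ and $(x',y',s')=\gamma^{-1}(x,y,s)$. By \eqref{rules} and the conformality of $\nu$,
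\begin{gather*}
s'-\log k(x')=s-\log k_C(x),\\
k(x')^{-\delta}[x',y']^{2\delta}\,d\nu(y)=k_C(x)^{-\delta}[x,y]^{2\delta}\,d(\gamma_*\nu)(y).
\end{gather*}
After integrating in $s$, the $\gamma$-term of $\langle\phi,\psi\rangle_t$ is therefore
\[
\int_{x\notin C}\int f(y)\,\theta(y,x)\,e^{-\delta\ell}\,(b*b)(t-\ell)\;w(x')\,\theta(x',y')\,d(\gamma_*\nu)(y)\,d\nu(x).
\]
This gives the formula, with
\[
\pi_{C,x}:=\sum_{\gamma:\,\gamma C_0=C}w(\gamma^{-1}x)\;\gamma_*\bigl(\theta(\gamma^{-1}x,\cdot)\,\nu\bigr).
\]
The sum runs over a coset of $H$. By Lemma \ref{partition}(1), it is a convex combination of probability measures.

If $\theta(x',y')\ne0$, then \eqref{rules} gives
\[
k_C(x)k_C(y)\le\frac{k_C(x)k_C(y)}{[x,y]^2}=\frac{k(x')k(y')}{[x',y']^2}\le\frac{\max k^2}{a^2}.
\]
Now \eqref{support} follows from \eqref{near}.
\end{proof}

\begin{prop}\label{asymp}
There is $0<\eta_1<\min\{1,\delta\}$ such that, for all large $t$,
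\[
\langle\phi,\psi\rangle_t=\frac{\sk(\PP)}{\BMS}\,\omega_\Gamma(f)+O(\e^{-4}e^{-\eta_1t}).
\]
\end{prop}

\begin{proof}
Write $\psi=\sum_n\psi_n$, where $\psi_n:=\Delta(n+\log k(x))\,\psi$. Since $k$ is bounded, only integers $n\ge-O(1)$ occur. Let
\[
R_n:=\langle\phi,\psi_n\rangle_t-m(\phi)\,m(\psi_n)/\BMS.
\]
The function $\phi$ is supported in a fixed compact set, with $\|\phi\|\ll\e^{-2}$. On the support of $\psi_n$ we have $k(x)\asymp e^{-n}$ and $|s+n|\le2$. Thus $\psi_n\circ\mathcal G_{-n}$ is supported in the compact set $\{[x,y]\ge a,\ |s|\le2\}$, which does not depend on $n$. By Lemma \ref{partition}(2), its norm is $O(\e^{-2}e^{A'n})$ for some $A'>0$. Since
\[
\langle\phi,\psi_n\rangle_t=\langle\phi,\psi_n\circ\mathcal G_{-n}\rangle_{t+n},
\]
Theorem \ref{mixing} gives $R_n\ll\e^{-4}e^{A'n-\eta_0t}$.

On the other hand, $m(\psi_n)\ll e^{-\kappa n}$ by Lemma \ref{partition}(3), so \eqref{trivial} gives $R_n\ll\e^{-2}e^{-\kappa n}$. Sum the first bound over $n\le\eta_0t/(2A')$ and the second over the remaining $n$.
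\end{proof}

\subsection{Conclusion}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $T$ be large and put $\e=T^{-\eta_1/5}$, so that $1/T=o(\e)$. We first count the set
\[
\PP_T:=\{C\in\PP:C\cap E\ne\emptyset,\ T\le\Curv(C)<2T\}.
\]
Choose functions $f_-\le1_E\le f_+$ as in Section 3.2, agreeing outside the $2\e$-neighborhood of $\partial E$, with $f_+=1$ within $\e$ of $E$ and $f_-=0$ within $\e$ of $\C-E$. Piecewise linear functions of the distances to $E$ and to $\C-E$ will do. Let $\phi_\pm$ be the corresponding test functions, and set
\[
J_\pm:=[\log T\mp3\e,\ \log 2T\pm3\e],\qquad
G_\pm(\ell):=\int_{J_\pm}e^{\delta(t-\ell)}(b*b)(t-\ell)\,dt.
\]
The function $b*b$ has integral one and is supported in $[-2\e,2\e]$. Hence $G_+\ge e^{-2\delta\e}$ on $[\log T-\e,\log2T+\e]$, while $G_-\le e^{2\delta\e}$ and $G_-$ vanishes outside $[\log T+\e,\log 2T-\e]$. By Proposition \ref{exact},
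\begin{equation}\label{weights}
\int_{J_\pm}e^{\delta t}\langle\phi_\pm,\psi\rangle_t\,dt=\sum_{C\in\PP}W_\pm(C),
\end{equation}
where
\[
W_\pm(C):=\int_{x\notin C}\int f_\pm(y)\,\theta(y,x)\,G_\pm(\ell)\,d\pi_{C,x}(y)\,d\nu(x)\ \ge0.
\]

\textbf{Step 1: Locating a circle.}
Suppose that $k_C(x)\asymp T$, that $y\in\operatorname{supp}\pi_{C,x}$, and that $C\cup\{y\}$ meets $B$. By \eqref{support}, the set $C\cup\{y\}$ has chordal diameter $O(1/T)$, and hence Euclidean diameter $O(1/T)$. In particular,
\begin{equation}\label{loc1}
r_C+|y-z_C|\ll1/T,\qquad\theta(y,x)=\theta(z_C,x)+O(1/T).
\end{equation}
If in addition $\theta(y,x)$ or $\theta(z_C,x)$ is non-zero, then $|x-y|\ge a/2$, and
\begin{equation}\label{loc2}
\ell=\log\frac{|x-z_C|^2-r_C^2}{r_C\,|x-y|^2}=\log\Curv(C)+O(1/T).
\end{equation}
For $x=\infty$ the fraction is read as $1/r_C$.

\textbf{Step 2: Comparing the weights with the count.}
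Let $C\in\PP_T$. If $\theta(z_C,x)\ne0$, then $k_C(x)\asymp[x,z_C]^2/r_C\asymp T$. So $x\notin C$, and Step 1 applies to every $y\in\operatorname{supp}\pi_{C,x}$. It gives $f_+(y)=1$ and $G_+(\ell)\ge e^{-2\delta\e}$. Integrating over these $x$, and using \eqref{loc1} and $\int\theta(z_C,x)\,d\nu(x)=1$, we get $W_+(C)\ge1-O(\e)$.

Next suppose that $W_-(C)\ne0$. Wherever its integrand is non-zero, we have $y\in B$, $[x,y]>a$ and $e^\ell\asymp T$, so that $k_C(x)\asymp T$. Step 1 applies again. Since $f_-(y)\ne0$, \eqref{loc1} shows that $C\subset E$. Since $G_-(\ell)\ne0$, \eqref{loc2} shows that $T\le\Curv(C)<2T$. Thus $C\in\PP_T$, and integrating the second formula in \eqref{loc1} gives $W_-(C)\le1+O(\e)$.

We have proved that
\begin{equation}\label{sandwich}
(1-O(\e))\sum_{C\in\PP}W_-(C)\le\#\PP_T\le(1+O(\e))\sum_{C\in\PP}W_+(C).
\end{equation}

\textbf{Step 3: Summation.}
By regularity, $\omega_\Gamma(f_\pm)=\omega_\Gamma(E)+O(L\e^p)$. Insert Proposition \ref{asymp} into \eqref{weights}. Then \eqref{sandwich} becomes
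\[
\#\PP_T=c\,\omega_\Gamma(E)\bigl((2T)^\delta-T^\delta\bigr)+O\bigl((1+L)\e^pT^\delta+\e^{-4}T^{\delta-\eta_1}\bigr).
\]
The error is $O((1+L)T^{\delta-\eta})$, with $\eta:=p\eta_1/5<\delta$. This holds for all $T\ge T_0$, where $T_0$ depends only on $\Gamma$, $C_0$ and $B$. Add these formulas for those of $T/2,T/4,\dots$ that are at least $T_0$. The main terms telescope, the errors form a geometric series, and at most $N_{2T_0}(\PP,B)$ circles are left over. This proves the theorem, with the stated uniformity in $E$.
\end{proof}

\begin{rem}
The proof also covers groups with cusps and $\delta\le1$, provided that every circle of $\PP$ through a parabolic point $\xi$ is preserved by $\Gamma_\xi$. Theorem \ref{mixing} holds for these groups by Li--Pan \cite[Theorem 1.1]{LP}. In the parabolic case of Lemma \ref{ford}, $D$ then lies both in a strip perpendicular to $C_0$ and in one parallel to it, so it misses a neighborhood of $\xi$.
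\end{rem}

\section{Effective counting in an ideal triangle}

Take $\TT\subset\{\operatorname{Im}z>0\}$ with vertices $-1,1,\infty$. Then $\PP(\TT)$ consists of the circles inside $\TT$ of the Apollonian packing $\PP_0$ generated by the lines $\operatorname{Re}z=\pm1$ and the unit circle. This packing is locally finite. It is a finite union of orbits of a group $\Gamma$ as above, with $\delta=\alpha>1$ and with limit set the closure of $\PP_0$; the group contains a vertical translation, and all its cusps have rank one (see \cite{KO}). Since this rank is less than $\alpha$, the global measure formula \cite{SV} shows that chordal balls of radius $r$ have $\nu$-measure $O(r^\alpha)$. So a set bounded by curves of finite length is regular with $p=\alpha-1$, and $L$ depends only on that length and a disk containing the set.

\begin{proof}[\textbf{Proof of Theorem \ref{triangle}}]
Call $C\in\PP(\TT)$ \emph{large} if it encloses hyperbolic area greater than $t$. A circle of hyperbolic radius $R$ encloses area $2\pi(\cosh R-1)$ and has $r_C=\tanh R\cdot\operatorname{Im}z_C$. So $C$ is large exactly when
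\[
\Curv(C)<\frac1{\varrho\operatorname{Im}z_C},\qquad
\varrho:=\frac{\sqrt{t(4\pi+t)}}{2\pi+t}=\sqrt{t/\pi}\,(1+O(t)).
\]
The hyperbolic rotation of order three about $i\sqrt3$ preserves $\PP(\TT)$ and areas. The three images under it of $S:=\{z\in\TT:|z\pm1|\ge2\}$ tile $\TT$. For $0<\e<1$, cut $S$ into cells
\[
S_n:=S\cap\{y_n\le\operatorname{Im}z\le y_{n+1}\},\qquad y_n:=\sqrt3+n\e,\quad n\ge0,
\]
and put $T_n:=1/(\varrho y_n)$. Translations in $\Gamma$ move all cells into one disk. So Theorem \ref{main} applies to $S_n$ and $\partial S_n$ uniformly in $n$ and $\e$, and $\omega_\Gamma(\partial S_n)=0$. We may take $\eta<\alpha-1$.

A large circle meeting $S_n$ has $\operatorname{Im}z_C>y_n/2$, and hence $1\le\Curv(C)<2T_n$. So only the cells with $T_n\ge1/2$ matter, and for each of them $O(T_n^{\alpha-\eta})$ large circles meet $\partial S_n$. A circle inside $S_n$ is large if its curvature is less than $T_{n+1}$, and only if its curvature is less than $T_n$. The number of large circles is therefore
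\[
3\sum_{n:\,T_n\ge1/2}\Bigl(c\,\omega_\Gamma(S_n)\,T_n^\alpha\,(1+O(\e))+O(T_n^{\alpha-\eta})\Bigr).
\]
By periodicity of $\omega_\Gamma$, the positive integral $I:=\int_S(\operatorname{Im}z)^{-\alpha}d\omega_\Gamma$ converges, and its part above height $2/\varrho$ is $O(\varrho^{\alpha-1})$. Also $\sum_ny_n^{\eta-\alpha}\ll1/\e$. So the count equals
\[
\varrho^{-\alpha}\bigl(3cI+O(\e+\varrho^{\alpha-1}+\varrho^\eta/\e)\bigr).
\]
Taking $\e=\varrho^{\eta/2}$ proves the theorem, with $c'=3cI\pi^{\alpha/2}$ and $\eta'=\eta/4$.
\end{proof}

\end{document}
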